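\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
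\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\Res}[2]{\operatorname{Res}\begin{bmatrix}#1\\ #2\end{bmatrix}}

\title[$\A^1$-Euler numbers]{$\A^1$-Euler numbers: a short proof of the
Poincar\'e--Hopf formula from Serre duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann and Wickelgren proved that, over any field, the Scheja--Storch
indices of a section of a relatively oriented vector bundle add up to an Euler
number defined by coherent duality. We deduce this from Serre duality for
vector bundles, with the usual normalization of the trace. One exact sequence
replaces their spectral sequence of bilinear forms, and the transformation rule
for residues replaces the functors $f^!$ and the pushforward of forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Poincar\'e--Hopf theorem has an analogue over an arbitrary field $k$. Its
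two sides lie in the Grothendieck--Witt group $\GW(k)$ of non-degenerate
symmetric bilinear forms, and we begin by recalling them. Write $h\in\GW(k)$
for the class of the hyperbolic plane.

Throughout, $X$ is a smooth, proper $k$-scheme of pure dimension $n$ with
canonical bundle $\omega$, and $V$ is a vector bundle of rank $n$ on $X$. We
fix a relative orientation, that is, a line bundle $\cL$ together with an
isomorphism $\rho\colon\det V\otimes\omega\to\cL^{\otimes2}$. We use $\rho$ to
identify $\wedge^nV^*\otimes\cL^{\otimes 2}$ with $\omega$. Put
$H^{i,j}=H^i(X,\wedge^jV^*\otimes\cL)$. The trace
$\eta\colon H^n(X,\omega)\to k$ of Serre duality gives perfect pairings
\[
 \beta_{i,j}\colon H^{i,j}\times H^{n-i,n-j}\to k,
 \qquad (a,b)\mapsto\eta(a\cup b).
\]
The \emph{coherent duality Euler number} is
\[
 n^{\GS}(V)=\sum_{0\le i,j\le n}(-1)^{i+j}\beta_{i,j}\in\GW(k).
\]
In this sum two distinct complementary indices $(i,j)$ and $(n-i,n-j)$ are read
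together, and contribute $(-1)^{i+j}\dim H^{i,j}\cdot h$. The definition goes
back to suggestions of Hopkins, Raksit and Serre; see \cite[\S1]{BW}, and
\cite{LR} for the tangent bundle.

Now let $\sigma$ be a section of $V$ with isolated zeros. Kass and Wickelgren
\cite[\S4]{KW} attach to each zero $z$ an index $\ind^{\PH}_z\sigma\in\GW(k)$,
namely the Scheja--Storch form \cite{SS} of $\sigma$ in local coordinates (see
Definition \ref{def:index}). The \emph{Poincar\'e--Hopf Euler number} is
\[
 n^{\PH}(V,\sigma)=\sum_{\sigma(z)=0}\ind^{\PH}_z\sigma .
\]
They showed that it takes the same value on sections which can be joined by
suitable families of sections with isolated zeros. The general statement is due
to Bachmann and Wickelgren \cite[Theorem 1.1]{BW}, and our purpose is to give a
simpler proof of it.

\begin{theorem}[see \S\ref{subsec:PH}]\label{thm:main}
Over any field $k$, and for $X$ and $V$ as above, every section $\sigma$ of $V$
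with isolated zeros satisfies
\[
 n^{\PH}(V,\sigma)=n^{\GS}(V)\in\GW(k).
\]
Hence all such sections have the same Poincar\'e--Hopf Euler number.
\end{theorem}

\begin{remark}
The field may be imperfect or of characteristic $2$, and $X$ need not be
projective or connected. The zeros may be non-reduced and may have inseparable
residue fields. None of these cases is treated separately below.
\end{remark}

\subsection{Sketch proof and earlier work}
Let $Z$ be the zero scheme of $\sigma$, and put $A=H^0(Z,\cL|_Z)$.
\begin{enumerate}
\setcounter{enumi}{-1}
\item The connecting homomorphisms of the Koszul resolution of $\cO_Z$,
followed by $\eta$, define a symmetric bilinear form $\beta_\sigma$ on $A$.
\item We cut the Koszul complex once, in the middle. The cohomology of the
lower half maps onto a Lagrangian of $\beta_\sigma\perp-\beta_{n/2,n/2}$, the
second summand being absent for odd $n$. With a count of ranks, this gives
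$[\beta_\sigma]=n^{\GS}(V)$.
\item The residue of $dt/(t-t(x))$ is a regular function of the point $x$.
Since $X$ is reduced, it equals $1$ for points with values in any $k$-algebra.
For the tautological point with values in $\cO_{Z,z}$, this identity is the
equation that defines the Scheja--Storch form. Thus
$[\beta_\sigma]=n^{\PH}(V,\sigma)$.
\end{enumerate}

The plan of passing through a form on Koszul cohomology is that of
\cite[\S2]{BW}; the simplification lies in the proofs of (1) and (2). For (1),
Bachmann and Wickelgren follow the form through all pages of the
hypercohomology spectral sequence and then through the filtration on the
abutment. This rests on five compatibilities between the spectral sequence and
duality, whose proof is outlined in \cite[\S2.1]{BW}. For (2), they use
pushforwards of forms on derived categories, the functoriality of these
pushforwards, and a canonical identification of $f^!\cO$ with the determinant
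of the cotangent complex. They then follow the Scheja--Storch element through
the duality isomorphisms of \cite{RD}; see \cite[\S\S2.2, 2.3, B.1]{BW}. In
characteristic different from $2$ they also give an approach through motivic
spectra. These are the only earlier proofs we know, and the recent exposition
\cite[\S1.3]{Pauli} refers to \cite{BW} for independence of the section. Our
argument uses none of this machinery, and no result of \cite{BW}.

The ingredients have their own history. Expressing sums of residues through a
Koszul resolution is classical \cite{CL,GH}. Step (1) is an instance of the
argument showing that the signature of a boundary vanishes, whose algebraic
form is familiar from Ranicki \cite{Ranicki} and Balmer \cite{Balmer}. Koszul
complexes are cut in the middle in the work on Witt groups of Balmer--Gille
\cite{BG} and Fasel--Srinivas \cite{FS}. The relation between residues and the
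functional of Tate \cite[Appendix]{MR} and Scheja--Storch is also known; see
for example \cite[\S6.3]{Deglise}. Closest to step (2) is the work of Nayak and
Sastry \cite[\S1.2]{NS}, who derive residue formulas from the residue along a
section, and obtain the latter by pulling back the diagonal. They need a base
change theorem for Grothendieck duality. Over a field we can simply extend
scalars in $\eta$ and appeal to reducedness.

\subsection{Notation and conventions}\label{subsec:conventions}

\subsubsection*{Serre duality}
We use two standard properties of the trace \cite{RD,Conrad}.
\begin{itemize}
\item[(D1)] For every vector bundle $E$ on $X$ and every $i$, the pairing
$H^i(X,E)\times H^{n-i}(X,E^*\otimes\omega)\to k$ defined by $\eta$ is perfect.
\item[(D2)] The class of each $\bar k$-point of $X$ has trace $1$.
\end{itemize}
Property (D1) determines $\eta$ only up to a unit of $H^0(X,\cO_X)$. Property
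(D2), written out in \eqref{eq:D2}, is the normalization which fixes this unit.
In \S\ref{subsec:normalization} we check that it asks for nothing beyond Serre
duality, and we discuss its sign.

\subsubsection*{Cochains}
Fix a finite, ordered, affine open cover of $X$, and write
$(\check C^\bullet,\delta)$ for its \v Cech complex. Cochains with values in
exterior powers are multiplied by the rule
$(a\cup b)_{i_0\dots i_{p+q}}=a_{i_0\dots i_p}\wedge b_{i_p\dots i_{p+q}}$.

\subsubsection*{Resolutions}
Let $0\to E_n\xrightarrow{d}\cdots\xrightarrow{d}E_0\to M\to0$ be an exact
sequence of abelian sheaves on a scheme $Y$. Splitting it into short exact
sequences and composing the connecting homomorphisms gives a map
\[
 \partial\colon H^0(Y,M)\to H^n(Y,E_n).
\]
It is natural for morphisms of such resolutions and for inverse images. If
$Y=X$ and the sequence is one of quasi-coherent sheaves, then the description
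of connecting homomorphisms on cochains gives
\begin{equation}\label{eq:zigzag}
 \partial a=[a_n]\quad\text{whenever $a_p\in\check C^p(E_p)$, $a_0$ lifts $a$,
 and $\delta a_p=da_{p+1}$ for $p<n$.}
\end{equation}

\subsubsection*{Lagrangians}
A \emph{Lagrangian} of a non-degenerate symmetric bilinear form is a subspace
equal to its own orthogonal complement. In every characteristic, a form with a
Lagrangian has class in $\Z h\subset\GW(k)$; see Lemma \ref{lem:metabolic}.

\section{The residue form and the coherent duality Euler number}

\subsection{The residue form}
Let $K_j=\wedge^jV^*$, and let $d\colon K_j\to K_{j-1}$ be contraction with
$\sigma$. At each zero, the components of $\sigma$ are a system of parameters
in a regular local ring, hence a regular sequence. So $K_\bullet$ resolves
$\cO_Z$. The resolution $K_\bullet\otimes\cL^{\otimes2}$ has last term
$\omega$, and gives a map
$\partial\colon H^0(Z,\cL^{\otimes 2}|_Z)\to H^n(X,\omega)$.

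\begin{definition}
The \emph{residue form} of $\sigma$ is the symmetric bilinear form
$\beta_\sigma(a,b)=\eta(\partial(ab))$ on $A=H^0(Z,\cL|_Z)$.
\end{definition}

\begin{proposition}\label{prop:global}
The form $\beta_\sigma$ is non-degenerate, and $[\beta_\sigma]=n^{\GS}(V)$.
\end{proposition}

For the proof we write $\beta_\sigma$ and the $\beta_{i,j}$ on a single
complex. Given a line bundle $\cM$, let
\[
 C(\cM)=\bigoplus_{p,j}\check C^p(K_j\otimes\cM),
 \qquad D=\delta-(-1)^{p-j}d,
\]
where the summand of type $(p,j)$ has degree $p-j$. Since $\delta$ and $d$
commute, $D^2=0$. A cocycle of degree zero is a sequence
$a_p\in\check C^p(K_p\otimes\cM)$ with $\delta a_p=da_{p+1}$ for all $p$, as in
\eqref{eq:zigzag}.

Put $C=C(\cL)$. Taking sections over affine open sets is exact, so the
augmentation $C\to\check C^\bullet(\cL|_Z)$ is a quasi-isomorphism. As $Z$ is
finite, we get
\begin{equation}\label{eq:HC}
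 H^0(C)=A,\qquad H^r(C)=0\quad(r\neq0).
\end{equation}

For $a\in C$ of type $(p,j)$ and degree $r=p-j$, and $b\in C$ of degree $s$,
set $a\cdot b=(-1)^{js}a\cup b\in C(\cL^{\otimes2})$. Then
\begin{equation}\label{eq:leibniz}
 D(a\cdot b)=Da\cdot b+(-1)^ra\cdot Db .
\end{equation}
Indeed, by the Leibniz rules for $\delta$ and $d$, both sides equal
\[
 (-1)^{js}\bigl(\delta a\cup b+(-1)^pa\cup\delta b
 -(-1)^{r+s}da\cup b-(-1)^{p+s}a\cup db\bigr).
\]
View $\eta$ as a functional on cocycles, and extend it linearly to all of
$\check C^n(\omega)$. For $a,b\in C$, let $\lra{a,b}\in k$ be its value on the
component of $a\cdot b$ of type $(n,n)$. Since $\eta$ kills coboundaries,
\eqref{eq:leibniz} gives
\begin{equation}\label{eq:adjoint}
 \lra{Da,b}+(-1)^{\deg a}\lra{a,Db}=0 .
\end{equation}
For elements of degree zero no signs occur:
\begin{equation}\label{eq:degree0}
 \lra{a,b}=\sum_p\eta(a_p\cup b_{n-p}).
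\end{equation}
If $a$ and $b$ are cocycles of degree zero, then so is $a\cdot b$, and its
component of type $(0,0)$ is $a_0b_0$. By \eqref{eq:zigzag}, the pairing induced
on $H^0(C)=A$ is therefore $\beta_\sigma$.

\subsection{A Lagrangian}\label{subsec:lagrangian}
Let $C_{\le j}\subset C$ be the subcomplex formed from $K_0,\dots,K_j$, and put
$C_j=C_{\le j}/C_{\le j-1}$, so that $H^r(C_j)=H^{r+j,j}$. For reasons of
exterior degree, $C_{\le j}$ pairs to zero with $C_{\le n-j-1}$.

\begin{lemma}\label{lem:duality}
For $-1\le j\le n$ and all $r$, the induced pairing
\[
 H^r(C_{\le j})\times H^{-r}(C/C_{\le n-j-1})\to k
\]
is a perfect pairing of finite-dimensional vector spaces.
\end{lemma}

\begin{proof}
For $j=-1$ both complexes vanish. For $j\ge0$, equation \eqref{eq:adjoint}
shows that $b\mapsto\lra{-,b}$ maps the exact sequence of complexes
\[
 0\to C_{n-j}\to C/C_{\le n-j-1}\to C/C_{\le n-j}\to0
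\]
to the $k$-linear dual of $0\to C_{\le j-1}\to C_{\le j}\to C_j\to0$. The left
hand map is a quasi-isomorphism by (D1), since the pairing on
$H^r(C_j)\times H^{-r}(C_{n-j})$ is $\pm\beta_{r+j,j}$. The right hand map is a
quasi-isomorphism by induction. Now apply the five lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:global}]
Non-degeneracy is the case $j=n$ of Lemma \ref{lem:duality}.

Put $m=\lfloor n/2\rfloor$, $m'=n-m-1$ and $B=H^0(C_{\le m}/C_{\le m'})$, and
let $\beta$ be the form induced on $B$ by $\lra{-,-}$. If $n$ is odd, then
$m'=m$ and $B=0$. If $n$ is even, then $m'=m-1$, so $B=H^{m,m}$, and
$\beta=\beta_{m,m}$ by \eqref{eq:degree0}. In both cases
$n^{\GS}(V)\equiv[\beta]$ modulo $\Z h$.

Consider the exact sequence of complexes
\[
 0\to C_{\le m}\xrightarrow{\ y\mapsto(y,\bar y)\ }
 C\oplus(C_{\le m}/C_{\le m'})
 \xrightarrow{\ (a,b)\mapsto\bar a-b\ }C/C_{\le m'}\to0,
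\]
where a bar denotes reduction modulo $C_{\le m'}$. It yields an exact sequence
\[
 H^0(C_{\le m})\xrightarrow{\ \phi\ }A\oplus B
 \xrightarrow{\ \psi\ }H^0(C/C_{\le m'}).
\]
For $y\in H^0(C_{\le m})$ and $(a,b)\in A\oplus B$ we have
\[
 (\beta_\sigma\perp-\beta)\bigl(\phi(y),(a,b)\bigr)
 =\lra{y,a}-\lra{y,b}=\lra{y,\psi(a,b)}.
\]
The last pairing is perfect by Lemma \ref{lem:duality}. Hence
$(\operatorname{im}\phi)^\perp=\ker\psi=\operatorname{im}\phi$, and
$\beta_\sigma\perp-\beta$ has a Lagrangian. So does $\beta\perp-\beta$, namely
the diagonal. It follows that $[\beta_\sigma]-n^{\GS}(V)\in\Z h$. This
difference has rank zero, because \eqref{eq:HC} gives
\[
 \dim A=\chi(C)=\sum_j\chi(C_j)=\sum_{i,j}(-1)^{i+j}\dim H^{i,j}.
\]
Therefore it vanishes.
\end{proof}

\section{The residue form and the Poincar\'e--Hopf Euler number}

\subsection{Residues}
Let $R$ be a $k$-algebra. We also write $\omega$ for the pullback of $\omega$
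to $X_R$. The \v Cech complex shows that
$H^n(X_R,\omega)=H^n(X,\omega)\otimes_kR$, naturally in $R$.

Let $\iota\colon U\hookrightarrow X_R$ be open. Call a sequence
$f=(f_1,\dots,f_n)$ in $\cO(U)$ \emph{admissible} if its zero scheme
$W\subset U$ is closed in $X_R$ and its Koszul complex $K(f)$ resolves $\cO_W$.
Here $K(f)$ is the exterior algebra on $e_1,\dots,e_n$, with $de_i=f_i$.
Extension by zero is exact, so $\iota_!(K(f)\otimes\omega)$ is a resolution of
$\omega|_W$ on $X_R$. The generator $e_1\wedge\dots\wedge e_n$ identifies its
last term with the subsheaf $\iota_!(\omega|_U)$ of $\omega$.

\begin{definition}
For admissible $f$, we denote the composite
\[
 H^0(W,\omega|_W)\xrightarrow{\partial}H^n(X_R,\iota_!(\omega|_U))
 \to H^n(X_R,\omega)\xrightarrow{\eta\otimes1}R
 \qquad\text{by}\qquad w\mapsto\Res{w}{f}.
\]
\end{definition}

\begin{lemma}\label{lem:res}
Residues have the following properties.
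\begin{enumerate}
\item They are $R$-linear, and are unchanged when $U$ is shrunk around $W$.
\item They commute with any base change $R\to R'$ under which $f$ stays
admissible.
\item If $f$ and $g$ are admissible on $U$, and $f_i=\sum_ja_{ij}g_j$ with
$a_{ij}\in\cO(U)$, then for $w\in\omega(U)$ we have
\[
 \Res{w}{g}=\Res{\det(a_{ij})\,w}{f}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
All three follow from naturality of $\partial$. For (1), apply it to
multiplication by an element of $R$, and to the inclusion of the resolution
belonging to the smaller open set. For (2), let $\pi\colon X_{R'}\to X_R$ be
the projection, and apply it to
$\pi^{-1}\iota_!(K(f)\otimes\omega)\to\iota'_!(K(\pi^*f)\otimes\omega)$, where
$\iota'$ is the inclusion of $\pi^{-1}U$.

For (3), the rule $e_i\mapsto\sum_ja_{ij}e_j$ defines a morphism
$K(f)\to K(g)$. It is the identity in degree $0$ and multiplication by
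$\Delta=\det(a_{ij})$ in degree $n$. Thus
$\partial_g(w)=\Delta\,\partial_f(w)$ in $H^n(X_R,\iota_!(\omega|_U))$. Since
multiplication by $\Delta$ is an endomorphism of $K(f)$, we also have
$\Delta\,\partial_f(w)=\partial_f(\Delta w)$.
\end{proof}

Now let $U\subset X$ be affine open, let $t=(t_1,\dots,t_n)\colon U\to\A^n_k$
be \'etale, and put $dt=dt_1\wedge\dots\wedge dt_n$. For $x\in U(R)$, consider
the sequence $t-t(x)$ on $U_R$. It is the flat pullback of the regular sequence
$(T_i-t_i(x))_i$ in $R[T_1,\dots,T_n]$, so its Koszul complex is a resolution.
Its zero scheme is \'etale and separated over $R$, and so contains the graph of
$x$ as an open and closed subscheme. The graph is also closed in $X_R$. Hence
$t-t(x)$ is admissible on any neighbourhood of the graph in which it has no
further zeros. Using such a neighbourhood, define
\[
 c(x)=\Res{dt}{t-t(x)}\in R .
\]
In this notation, the normalization (D2) of the trace reads
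\begin{equation}\label{eq:D2}
 c(x)=1\qquad\text{for all $(U,t)$ and all $x\in U(\bar k)$.}
\end{equation}

\begin{lemma}\label{lem:point}
We have $c(x)=1$ for every $k$-algebra $R$ and every $x\in U(R)$.
\end{lemma}

\begin{proof}
Let $u=c(\id_U)\in\cO(U)$. By Lemma \ref{lem:res}(1) and (2), $c(x)=x^*u$ for
all $R$ and $x$. By \eqref{eq:D2}, the function $u-1$ vanishes at every
$\bar k$-point. Since $U$ is reduced and of finite type over $k$, we get $u=1$.
\end{proof}

\subsection{Scheja--Storch forms and residues}
We recall the definition from \cite[\S3]{SS}. Suppose that polynomials
$F_1,\dots,F_n\in k[T]=k[T_1,\dots,T_n]$ have an isolated zero at a closed point
$y\in\A^n_k$, and put $Q=k[T]_y/(F)$. This is a finite $k$-algebra, generated
by the $T_j$. Choose polynomials $a_{ij}$ with
\begin{equation}\label{eq:bezout}
 F_i(T)-F_i(T')=\sum_ja_{ij}(T,T')\,(T_j-T'_j),
\end{equation}
and let $\Delta\in Q\otimes_kQ$ be the image of $\det(a_{ij})$. The
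\emph{Scheja--Storch form} of $F$ at $y$ is the form
$(a,b)\mapsto\lambda_F(ab)$ on $Q$, where $\lambda_F\in\Hom_k(Q,k)$ is the
unique functional with
\begin{equation}\label{eq:SS}
 (\lambda_F\otimes\id)(\Delta)=1 .
\end{equation}
The definition makes sense because
$\lambda\mapsto(\lambda\otimes\id)(\Delta)$ is an isomorphism of $Q$-modules
$\Hom_k(Q,k)\to Q$ \cite[Satz 3.3]{SS}.

An \'etale map $t\colon U\to\A^n_k$ is a system of \emph{Nisnevich coordinates}
around a closed point $z\in U$ if $k(t(z))=k(z)$. It then identifies the
completed local rings at $z$ and $t(z)$.

\begin{proposition}\label{prop:local}
Let $t\colon U\to\A^n_k$ be Nisnevich coordinates around $z$, with $U\subset X$
affine open. Let $F\in k[T]^n$ be such that $z$ is the only zero of $F(t)$ in
$U$, and use $t$ to identify $Q=k[T]_{t(z)}/(F)$ with $\cO(U)/(F(t))$. Then
\[
 \lambda_F(q)=\Res{q\,dt}{F(t)}\qquad\text{for all }q\in Q .
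\]
\end{proposition}

\begin{proof}
The sequence $F(t)$ is a system of parameters at $z$, so it is admissible on
$U$. Call the right hand side $\lambda(q)$. We verify \eqref{eq:SS} for
$\lambda$.

Take $R=Q$, and let $x\in U(Q)$ be the inclusion of $\Spec Q$. By flatness,
$F(t)$ remains admissible on $U_Q$, where its zero scheme is
$\Spec(Q\otimes_kQ)$. Since $F(t(x))=0$, equation \eqref{eq:bezout} gives
\[
 F_i(t)=\sum_ja_{ij}(t,t(x))\,(t_j-t_j(x))\qquad\text{on }U_Q .
\]
In particular, the zero scheme of $t-t(x)$ in $U_Q$ lies in
$\Spec(Q\otimes_kQ)$. As the $t_j$ generate $Q$, it is the diagonal, which is
the graph of $x$. So $c(x)$ can be computed on all of $U_Q$, and
\[
 1=\Res{dt}{t-t(x)}=\Res{\Delta\,dt}{F(t)}=(\lambda\otimes\id)(\Delta).
\]
The first equality is Lemma \ref{lem:point} and the second is Lemma
\ref{lem:res}(3). The third holds because, by Lemma \ref{lem:res}(1) and (2),
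the residue of $(q\otimes q')\,dt$ with respect to $F(t)$ is $\lambda(q)q'$.
\end{proof}

\subsection{The Poincar\'e--Hopf Euler number}\label{subsec:PH}
Here is the construction of the index at $z\in Z$ from \cite[\S4]{KW} and
\cite[\S2.4]{BW}. One chooses Nisnevich coordinates $t\colon U\to\A^n_k$ around
$z$,\footnote{These always exist for $n>0$. For $n=0$ their existence is needed
for the index to be defined in this way, and the proof applies whenever it is.}
a frame $v_1,\dots,v_n$ of $V|_U$, and a generator $\ell$ of $\cL|_U$, subject
to
\begin{equation}\label{eq:compatible}
 \rho(v_1\wedge\dots\wedge v_n\otimes dt)=\ell^{\otimes2}.
\end{equation}
Write $\sigma=\sum f_iv_i$, and take $N$ with $\fm_z^N\subset(f)$ in
$\cO_{X,z}$. Since $t$ identifies the completed local rings, there are
polynomials $F_i\in k[T]$ with $F_i(t)\equiv f_i$ modulo $\fm_z^{2N}$. As
$\fm_z^{2N}\subset(f)^2$, we can write
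\begin{equation}\label{eq:P}
 F(t)=Pf,\qquad P\in M_n(\cO_{X,z}),\qquad P\equiv1\bmod(f).
\end{equation}
Thus $P$ is invertible, $F$ has an isolated zero at $t(z)$, and
$Q=k[T]_{t(z)}/(F)$ is identified with $\cO_{Z,z}$.

\begin{definition}\label{def:index}
The index $\ind_z^{\PH}\sigma\in\GW(k)$ is the class of the Scheja--Storch form
of $F$ at $t(z)$.
\end{definition}

The next proof applies to any choices, so it also shows that the index does not
depend on them.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Decompose $A=\bigoplus_{z\in Z}A_z$ according to the points of $Z$. Sections
supported at different points have product zero, so this decomposition is
orthogonal for $\beta_\sigma$. By Proposition \ref{prop:global}, it remains to
show that $\beta_\sigma|_{A_z}$ represents $\ind^{\PH}_z\sigma$.

Make choices at $z$ as above. Shrink $U$ so that it is affine, contains no
other zero of $\sigma$, and $F(t)=Pf$ holds on $U$ with $P$ invertible. Then
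$A_z=Q\ell$. The frame dual to $(v_i)$ and the rule
$\ell^{\otimes2}\mapsto dt$ identify $(K_\bullet\otimes\cL^{\otimes2})|_U$ with
$K(f)\otimes\omega$. By \eqref{eq:compatible}, this respects the identifications
of the two last terms with $\omega|_U$. We obtain a morphism of resolutions
\[
 \iota_!(K(f)\otimes\omega)\to K_\bullet\otimes\cL^{\otimes2}.
\]
It covers the inclusion of the summand of $\cL^{\otimes2}|_Z$ at $z$, and on the
last terms it is the inclusion $\iota_!(\omega|_U)\subset\omega$. Hence, for
$a,b\in Q$,
\[
 \beta_\sigma(a\ell,b\ell)=\Res{ab\,dt}{f}=\Res{\det(P)\,ab\,dt}{F(t)}
 =\lambda_F(ab).
\]
Here we used, in order, naturality of $\partial$, Lemma \ref{lem:res}(3), and
Proposition \ref{prop:local} together with $\det P=1$ in $Q$, which follows from
\eqref{eq:P}. So $\beta_\sigma|_{A_z}$ is the Scheja--Storch form.
\end{proof}

\appendix

\section{Remarks on the conventions}

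\subsection{Forms with a Lagrangian}
The following fact is standard. We include a proof because it is often stated
only in characteristic different from $2$.

\begin{lemma}\label{lem:metabolic}
A non-degenerate symmetric bilinear form $b$ with a Lagrangian $\Lambda$ has
class $\dim\Lambda\cdot h$ in $\GW(k)$.
\end{lemma}

\begin{proof}
If $\Lambda\ne0$, pick $x\in\Lambda$ and $y$ with $b(x,y)=1$. They span a
non-degenerate plane $\Pi$, and $\Lambda\cap y^\perp$ is a Lagrangian of
$\Pi^\perp$. By induction it suffices to show that $[\Pi]=h$. This is clear if
$s=b(y,y)$ is zero. Otherwise adjoin an orthogonal vector $w$ of square $-s$.
Then $x$ and $y+w$ span a hyperbolic plane, whose orthogonal complement is
spanned by the vector $w+sx$ of square $-s$. Thus
$[\Pi]+\lra{-s}=h+\lra{-s}$.
\end{proof}

\subsection{The normalization of the trace}\label{subsec:normalization}
Equation \eqref{eq:D2} expresses that the trace of the composite
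$\Spec\bar k\to X_{\bar k}\to\Spec\bar k$ is the identity. In the literature on
residues it is the case of a reduced rational point of formula (R6) in
\cite[III.9]{RD}; see also \cite[Appendix A]{Conrad} and \cite{Lipman}. The next
lemma, which was not used above, shows that it can equally be taken as the
definition of $\eta$.

\begin{lemma}
If $\eta'$ is any functional satisfying \textup{(D1)}, then there is a unit
$u\in H^0(X,\cO_X)$ such that $\xi\mapsto\eta'(u^{-1}\xi)$ satisfies
\textup{(D1)} and \textup{(D2)}. No other functional satisfies \textup{(D2)}.
\end{lemma}

\begin{proof}
Form residues with $\eta'$; Lemma \ref{lem:res} remains valid. For
$x\in U(\bar k)$ we have $c(x)=\eta'(\gamma_x)$, where
$\gamma_x\in H^n(X_{\bar k},\omega)$ is the image of $\partial(dt)$. This number
does not depend on $t$, by Lemma \ref{lem:res}(3): if $t'-t'(x)=a\,(t-t(x))$
near $x$ for a matrix $a$, then $dt'=\det(a)\,dt$ at $x$. The functions
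$c(\id_U)$ therefore glue to $u\in H^0(X,\cO_X)$, with $u(x)=\eta'(\gamma_x)$.

The class $\gamma_x$ is, up to sign, the image of the Koszul generator under
$\Ext^n(\cO_x,\omega)\to H^n(X_{\bar k},\omega)$, where $\cO_x$ is the structure
sheaf of the point $x$. By Serre duality for coherent sheaves, this map is dual
to the surjection $H^0(X_{\bar k},\cO)\to H^0(\cO_x)$. So $\gamma_x$ spans the
one-dimensional summand of $H^n(X_{\bar k},\omega)$ belonging to the connected
component of $x$. By (D1), $\eta'$ is non-zero on this summand. Hence $u$ is a
unit, and $\eta'(u^{-1}\gamma_x)=1$. Uniqueness holds because the $\gamma_x$
span $H^n(X_{\bar k},\omega)$.
\end{proof}

\begin{remark}
Conventions for the trace and the cup product vary in the literature by
universal signs. These affect $n^{\GS}(V)$ only for $n=2m$, and only through the
sign of $\beta_{m,m}$. Theorem \ref{thm:main} can hold for just one of the two
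signs, since $H^{m,m}$ is one-dimensional for the tangent bundle of
$\PP^{n}_{\mathbb R}$.

For even $n$ our convention is the familiar one, in which the cocycle
$dt/(t_1\cdots t_n)$ on the standard cover of $\PP^n$ has trace $1$, where
$t_i=x_i/x_0$. To see this, apply \eqref{eq:zigzag} to the Koszul complex of
$(x_1,\dots,x_n)$, twisted so that its last term is $\omega$. Take
\[
 (a_p)_{0i_1\dots i_p}
 =(-1)^p\,\frac{e_{i_1}\wedge\dots\wedge e_{i_p}}{t_{i_1}\cdots t_{i_p}}\,dt,
\]
with all components not involving the index $0$ equal to zero. This shows that
the class of the origin is $(-1)^n[dt/(t_1\cdots t_n)]$.
\end{remark}

\begin{example}
The signs can be tested on the tangent bundle of $\PP^2$, with $\cL=\cO$ and
$\sigma=\sum w_ix_i\,\partial/\partial x_i$ for distinct $w_0,w_1,w_2\in k$.
Here $A=k^3$, and $\beta_\sigma$ is diagonal with entries $1/J_i$, where
$J_i=\prod_{j\ne i}(w_j-w_i)$. The space $H^{1,1}$ is spanned by the class $\xi$
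of the cocycle $d\log(x_j/x_i)$, and $\beta_{1,1}(\xi,\xi)=1$. The Lagrangian of
\S\ref{subsec:lagrangian} is spanned by $((1,1,1),0)$ and
$((w_0,w_1,w_2),\xi)$. Its isotropy amounts to the interpolation identities
\[
 \sum_i\frac1{J_i}=0,\qquad\sum_i\frac{w_i}{J_i}=0,\qquad
 \sum_i\frac{w_i^2}{J_i}=1 .
\]
\end{example}

\end{document}
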